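# Convergent Variational Perturbation Theory for Markov Processes with Arbitrary Polynomial Drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a variational perturbation theory for diffusions with additive noise and prove its convergence in any dimension, without assuming detailed balance. For a confining drift of degree $2m-1$, the conditional probability density and its logarithm are obtained in order $N$ with error at most $\exp(-N^\gamma)$ for any $\gamma<1/m$, uniformly in time up to and including the stationary state. At finite times, convergence extends to every polynomial drift for which the process does not explode.

## I. Introduction

Variational perturbation theory expands around a solvable trial system and readjusts a trial parameter in each order [1]. Kleinert, Pelster, and Putz [2] carried the method over to Markov processes and worked out the first order for a cubic drift in one dimension. Dreger, Pelster, and Hamprecht [3] reached higher orders in that model and observed convergence numerically. Okopińska [4] studied a related scheme. None of these papers proves convergence.

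Published proofs concern quartic integrals and the quartic quantum oscillator [5–8]. The closest ones, by Guida, Konishi, and Suzuki [8], treat the method as an order-dependent mapping [9]. They cover the double well only at sufficiently strong coupling and leave higher anharmonicities open. For diffusions, Borel summability of the short-time expansion is known for a class of gradient drifts [10].

In this paper we prove convergence for polynomial drifts of any degree in any dimension. The drift may have several attractors, and the stationary state may carry a current. Two changes to the procedure of Ref. [2] make this possible. First, a non-gradient leading part of the drift is counted as second order in the coupling. Second, the substitution rule is given a logarithmic form, which keeps the reexpansion away from complex singularities near the physical coupling. The perturbation coefficients remain Gaussian averages of polynomials.

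Section II introduces the processes and their splitting. Section III bounds the perturbation series at complex coupling, uniformly in time. Section IV contains the variational resummation and the two convergence theorems.

## II. Markov Processes

### A. Fokker-Planck Equation

Consider $dx=K(x)\,dt+\sqrt2\,dB_t$ in $\mathbb R^d$, where $B_t$ is a standard Wiener process and $K$ is a real polynomial drift. Any constant positive definite diffusion matrix takes this form after a linear change of variables. The conditional probability density $P=P(x_b\,t|x_a\,0)$ obeys

$$\partial_tP=L^\dagger P,\qquad L=\Delta+K\cdot\nabla, \tag{1}$$

with $L^\dagger$ acting on $x_b$. The value $t=\infty$ denotes the long-time limit.

We call $K$ *confining* if it has degree $2m-1\ge3$ and the origin is asymptotically stable for $\dot x=K_{\rm top}(x)$, where $K_{\rm top}$ is the leading homogeneous part. The condition $x\cdot K_{\rm top}(x)<0$ for $x\neq0$ is sufficient. The lower-order terms are unrestricted.

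Estimates will be uniform on a fixed set

$$\mathcal C=\{t_0\le t\le\infty,\ |x_a|\le X,\ |x_b|\le X\},\qquad t_0>0 .$$

The letters $c,C$ denote positive constants, and $\langle x\rangle=(1+x^2)^{1/2}$.

### B. Splitting of the Drift

Fix a trial damping constant $\kappa>0$ and write

$$K_g=-\kappa x+g\,u_1+g^2u_2,\qquad u_1+u_2=K+\kappa x, \tag{2}$$

so that $K_1=K$. Both $u_1$ and $u_2$ are polynomials of degree at most $2m-1$, and

$$u_1=-\nabla V+\tilde u,\qquad \deg\tilde u\le 2m-2, \tag{3}$$

where $V$ is a homogeneous polynomial of degree $2m$, positive for $x\ne0$. We use either of two choices.

(a) In general, $V=|x|^{2m}$ and $u_1=-\nabla V$.

(b) If $K$ is confining and $K_{\rm top}=-\nabla V$, we may take $u_1=K+\kappa x$ and $u_2=0$. This is the splitting of Ref. [2]. Here $V$ is positive because it decreases to zero along the trajectories of $K_{\rm top}$.

By Rosier's theorem [11], an asymptotically stable homogeneous field $K_{\rm top}$ has a $C^2$ function $U$, homogeneous of degree $2m$, with $U>0$ and $\nabla U\cdot K_{\rm top}<0$ for $x\ne0$. In case (b) we take $U=V$. In both cases $\nabla U\cdot\nabla V>0$ for $x\neq0$, in case (a) by Euler's relation. The leading part of $K_g$ is $g[-(1-g)\nabla V+gK_{\rm top}]$. For confining $K$ it follows that

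$$\nabla U\cdot K_g\le -cg|x|^{4m-2}+C,\qquad 0<g\le1 . \tag{4}$$

In particular, these processes do not explode. We denote their generators by $L_g$ and their densities by $P_g$.

### C. Brownian Motion

At $g=0$ the density is

$$P^{(0)}=\left[\frac{\kappa}{2\pi(1-e^{-2\kappa t})}\right]^{d/2}\exp\left[-\frac{\kappa\,(x_b-x_ae^{-\kappa t})^2}{2(1-e^{-2\kappa t})}\right].$$

The formal series $P_g\sim\sum_k g^kP^{(k)}$ is generated by

$$P^{(k)}(t)=-\int_0^tds\;e^{(t-s)L_0^\dagger}\,\nabla\cdot\left[u_1P^{(k-1)}(s)+u_2P^{(k-2)}(s)\right], \tag{5}$$

with $P^{(-1)}=0$. Conjugation with $e^{sL_0^\dagger}$ acts linearly on $x$ and $\nabla$, with coefficients built from $e^{\pm\kappa s}$. Each $P^{(k)}$ is therefore $P^{(0)}$ times a polynomial in $x_a,x_b$ whose coefficients are elementary functions of $t$. The formal logarithm of the series defines the cumulant coefficients $W^{(k)}$ of $W_g=\ln P_g$.

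## III. Perturbation Theory

We say that a function $f(g)$, possibly with values in a Banach space, has a *strong expansion* if

$$\Big\|f(g)-\sum_{k<n}f_kg^k\Big\|\le M\left(Cn^{m-1}|g|\right)^n\qquad\text{for all }n\ge0, \tag{6}$$

where $0^0=1$. Letting $g\to0$ gives $\|f_k\|\le M(Ck^{m-1})^k$. Multiplying out shows that bounded products of such functions again have strong expansions.

**Proposition 1.** *Assume (2) and (3), and let $\Theta<m\pi/2$. There is $r\in(0,1)$ such that $P_g$ continues holomorphically from $0<g<r$ to the sector*

$$S=\{0<|g|<r,\ |\arg g|<\Theta\}$$

*on the Riemann surface of $\ln g$. There it has a strong expansion with coefficients $P^{(k)}$, uniformly on $\mathcal C$.*

The drift $K$ need not be confining here. The proof occupies Subsections A–D. Complex scaling and sectorial remainder bounds are classical tools for oscillator eigenvalues [12,13]. We need them for the kernel of a non-reversible evolution, with constants independent of time.

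We use the following standard facts [14,15]. For a weight $w\ge\langle y\rangle$ of polynomial growth, put $\|\psi\|_w^2=\|\nabla\psi\|^2+\|w\psi\|^2$, where $\|\cdot\|$ is the $L^2$ norm. Smooth functions of compact support are dense in this space, which embeds compactly in $L^2$. An operator $H$ is *coercive* if its form satisfies

$$|(\chi,H\psi)|\le C\|\chi\|_w\|\psi\|_w,\qquad \operatorname{Re}(\psi,H\psi)\ge c\|\psi\|_w^2-C\|\psi\|^2 . \tag{7}$$

It is then sectorial and has compact resolvent.

If $H(s)$ satisfies (7) uniformly for $0\le s\le\tau$, Lions' theorem gives a unique solution of $\partial_s\psi+H(s)\psi=J$ with prescribed $\psi(0)$. The quantity $\sup_s\|\psi\|^2+\int\|\psi\|_w^2\,ds$ is bounded by $C(\|\psi(0)\|^2+\int\|J\|_*^2\,ds)$, where $\|\cdot\|_*$ is the dual norm. Resolvents and solutions depend holomorphically on parameters when the forms do.

### A. Complex Rotation

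For any function $\Phi$, put $F=K_g+2\nabla\Phi$. Then

$$H=-e^{-\Phi}L_ge^{\Phi}=-\Delta-F\cdot\nabla+Q,\qquad Q=(\nabla\Phi)^2-F\cdot\nabla\Phi-\Delta\Phi, \tag{8}$$

and $He^{-\Phi}=0$ expresses the conservation of probability. We choose

$$\Phi=\tfrac14\kappa x^2+\tfrac12 gV,\qquad\text{so that}\qquad F=g\tilde u+g^2u_2 .$$

Substituting $x=e^{i\theta}y$ with real $y$ gives

$$H_\theta=-e^{-2i\theta}\Delta-e^{-i\theta}F(e^{i\theta}y)\cdot\nabla+Q(e^{i\theta}y). \tag{9}$$

The dominant part of $Q$ is determined by

$$4(\nabla\Phi)^2=\kappa^2e^{2i\theta}y^2+4m\kappa\,ge^{2mi\theta}V(y)+g^2e^{(4m-2)i\theta}|\nabla V(y)|^2 . \tag{10}$$

Let $\varphi=\arg g$. For $\theta=-\varphi/2m$, the factor $e^{-2i\theta}$ and the three terms of (10) have phases $\varphi/m$, $-\varphi/m$, $0$, and $\varphi/m$. If $|\varphi|\le\Theta$, all four stay away from $\pm\pi/2$. This remains true for complex $\theta$ with

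$$|\theta+\varphi/2m|<\theta_0, \tag{11}$$

provided $\theta_0$ is small.

Take $w=\langle y\rangle+|g|\langle y\rangle^{2m-1}$. Since $\nabla V$ vanishes only at the origin, we have for $|g|\le1$

$$\operatorname{Re}(\nabla\Phi)^2\ge cw^2-C,\qquad|\nabla\Phi|\le Cw,\qquad |\Delta\Phi|+|\nabla\cdot F|\le Cw/\langle y\rangle,$$

$$|F|\le C|g|^{1/(2m-2)}\,w . \tag{12}$$

The bound (12) uses $|g|\langle y\rangle^{2m-2}\le|g|^{1/(2m-2)}w$, a weighted arithmetic-geometric mean inequality, and $|g|^2\langle y\rangle^{2m-1}\le|g|w$. This is the purpose of the factor $g^2$ in (2): the non-gradient part becomes uniformly small compared with $w$.

Thus $H_\theta$ is coercive for small $|g|$, including $g=0$, with constants independent of $g$ and $\theta$. Uniform coercivity survives any combination of three operations.

(i) Transposition. It reverses the first-order term and adds a multiple of $\nabla\cdot F$.

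(ii) Conjugation with $e^{\sigma y^2}$ for complex $|\sigma|\le\sigma_0$, where $\sigma_0$ is small. It changes the form by $O(|\sigma|)\|\psi\|_w^2$.

(iii) A shift $y\to y+sv$ in the coefficients together with an added term $-v\cdot\nabla$, for bounded real $s$ and bounded $v\in\mathbb C^d$. It changes the first-order coefficient by $O(w/\langle y\rangle)$ and the potential by $O(w^2/\langle y\rangle)$. These changes are absorbed by an arbitrarily small multiple of $\|\psi\|_w^2$ plus $C\|\psi\|^2$.

### B. Spectral Gap

Put $H_{\theta,\sigma}=e^{\sigma y^2}H_\theta e^{-\sigma y^2}$. At $g=\theta=\sigma=0$ this is a harmonic oscillator with spectrum $0,\kappa,2\kappa,\dots$ and a simple lowest eigenvalue.

The same holds at $g=0$ for all admissible $\theta$ and $\sigma$, by the usual argument of complex scaling [13]. Indeed, the family is holomorphic with compact resolvent, and imaginary changes of $\theta$ at $\sigma=0$ are unitary transformations. So are imaginary changes of $\sigma$ at fixed $\theta$. Hence the eigenvalues and their algebraic multiplicities are constant.

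Now let $g_j\to0$ and $(\theta_j,\sigma_j)\to(\theta,\sigma)$. Let $R_j$ and $R$ be the resolvents of the corresponding operators and of their limit at a fixed large negative point. Suppose $J_j\to J$ weakly in $L^2$. By (7), the functions $R_jJ_j$ are bounded in the norm with weight $\langle y\rangle$, so they are precompact in $L^2$. Testing with compactly supported functions identifies every limit point as $RJ$. Since $R$ is compact, this implies $\|R_j-R\|\to0$.

By stability of the spectrum under norm-resolvent convergence [14], we can therefore choose $r$ so small that the following holds for $|g|\le r$. The spectrum in $\operatorname{Re}z\le\kappa/2$ is a single algebraically simple eigenvalue inside the circle $\Gamma_0=\{|z|=\kappa/4\}$. The resolvent is uniformly bounded on $\Gamma_0$ and on bounded parts of the line $\operatorname{Re}z=\kappa/2$.

At $\sigma=0$ this eigenvalue is *exactly zero*, because $\exp[-\Phi(e^{i\theta}y)]$ is a null vector of finite $w$-norm.

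Let $\Gamma$ be the boundary of $\{\operatorname{Re}z\ge\kappa/2,\ |\arg(z+C)|\le\omega\}$. We take $C$ large, and $\omega<\pi/2$ larger than the half-angle of a sector containing the numerical ranges of all $H_{\theta,\sigma}+C$. On $\Gamma_0\cup\Gamma$ the resolvent is uniformly bounded from the dual norm to the $w$-norm. On the two rays this is the Lax-Milgram theorem. On the bounded parts it follows from the $L^2$ bound, the resolvent identity, and (7). Finally,

$$e^{-tH_\theta}=\oint_{\Gamma_0}\frac{dz}{2\pi i}\,(z-H_\theta)^{-1}+\int_\Gamma\frac{dz}{2\pi i}\,e^{-tz}(z-H_\theta)^{-1}. \tag{13}$$

The first term is independent of $t$, and the second decays exponentially. This is the source of the uniformity in time.

### C. Remainder

Fix a real $\theta$ and write $H_\theta=H_0+gH_1+g^2H_2+g^3H_3$. By (8), each $H_l$ with $l\ge1$ is of first order. Its first-order coefficient has degree at most $1+l(2m-2)$, and its potential has degree at most $2+l(2m-2)$.

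For real $|\sigma|\le\sigma_0$, let $\|\psi\|_\sigma$ be the norm of $e^{\sigma y^2}\psi$ with weight $\langle y\rangle$. Let $\|J\|_\sigma^*$ be the corresponding dual norm of $e^{\sigma y^2}J$. Since $\langle y\rangle^{2k}e^{-\epsilon y^2}\le C_k\epsilon^{-k}$ for $0<\epsilon\le1$, we obtain

$$\|H_l\psi\|^*_{\sigma'}\le C(\sigma-\sigma')^{-l(m-1)}\|\psi\|_\sigma,\qquad\sigma'<\sigma . \tag{14}$$

Because $w\ge\langle y\rangle$, Subsection B bounds $(H_\theta-z)^{-1}$ from $\|\cdot\|_\sigma^*$ to $\|\cdot\|_\sigma$, uniformly in $g$ and $z\in\Gamma_0\cup\Gamma$. The inverses for different $\sigma$ agree, by uniqueness in the larger space.

Let $(H_\theta-z)\psi=J$, and define

$$\psi_0=(H_0-z)^{-1}J,\qquad\psi_k=-(H_0-z)^{-1}\sum_{l=1}^{\min(3,k)}H_l\psi_{k-l}.$$

We give up the weight in small steps, as in Ovsyannikov's method. Fix $n\ge1$ and $\sigma\in[-\sigma_0/2,\sigma_0/2]$, and put $\sigma(k)=\sigma-k\sigma_0/(2n+4)$. Induction with (14) gives

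$$\|\psi_k\|_{\sigma(k)}\le C\left[C(n+2)^{m-1}\right]^k\|J\|_\sigma^*,\qquad k\le n .$$

The remainder $\rho_n=\psi-\sum_{k<n}g^k\psi_k$ satisfies

$$(H_\theta-z)\rho_n=-\sum_{k<n\le k+l}g^{k+l}H_l\psi_k . \tag{15}$$

The sum has at most six terms, all with $k+l\le n+2$. At the level $\sigma(n+2)=\sigma-\sigma_0/2$, each $\psi_k$ has a Gaussian factor to spare, so $\rho_n$ lies in the form domain. Inverting (15) at this level yields

$$\|\rho_n\|_{\sigma-\sigma_0/2}\le C|g|^n\left[C(n+2)^{m-1}\right]^{n+2}\|J\|^*_\sigma , \tag{16}$$

which has the form (6).

Let $L^2_\sigma$ be the space with norm $\|e^{\sigma y^2}\psi\|$, and put $\tau=t_0/3$. Equations (13) and (16) show that $e^{-tH_\theta}:L^2_{\sigma_0/2}\to L^2$ has a strong expansion, uniformly for $\tau\le t\le\infty$.

### D. End Points

The physical end points correspond to the complex points $\zeta_{a,b}=e^{-i\theta}x_{a,b}$. To reach them, let $H^v(s)$ be the operator obtained from $H_\theta$ by operation (iii), and solve

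$$\partial_s\psi^v+H^v(s)\psi^v=0,\qquad\psi^v(0)=\psi,\qquad0\le s\le\tau .$$

For $\psi\in L^2$, the solution $\psi^v(\tau)\in L^2$ is entire in $v$. For real $v$ it equals $\Psi(y+\tau v)$, where $\Psi=e^{-\tau H_\theta}\psi$. By the identity theorem, its Fourier transform is $e^{i\tau v\cdot p}\hat\Psi(p)$ for all complex $v$. Hence $\Psi$ is entire, and $\Psi(y+iq)=\psi^{iq/\tau}(\tau,y)$. The mean value property gives

$$\Psi(\zeta)=\text{average of }\psi^{iq/\tau}(\tau,y)\text{ over the ball }|y+iq-\zeta|<1 . \tag{17}$$

The estimate (14) also holds for the coefficients of $H^v(s)$. We may therefore repeat Subsection C, with Lions' solution operator replacing the resolvent and with norms integrated over $s$. The terms $\psi_k$ with $k\ge1$ and the remainder have zero initial values. It follows that $\psi\mapsto\psi^v(\tau)$ has a strong expansion as a map $L^2_{-\sigma_0/2}\to L^2_{-\sigma_0}$, uniformly for bounded $v$.

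By (17), $\Psi(\zeta)=\int e_\zeta\,\psi\,dy$, where $e_\zeta$ has a strong expansion in $L^2_{\sigma_0/2}$, uniformly for bounded $\zeta$. The transposed operator gives $\tilde e_\zeta$ in the same way. Define

$$\mathcal P(g,\theta)=e^{\Phi(x_a)-\Phi(x_b)}\,e^{-id\theta}\int dy\;e_{\zeta_a}\;e^{-(t-2\tau)H_\theta}\,\tilde e_{\zeta_b}. \tag{18}$$

The integral is the kernel of $e^{-tH_\theta}$, continued to $(\zeta_a,\zeta_b)$.

The function $\mathcal P$ is holomorphic in $(g,\theta)$ on the region (11) with $0<|g|<r$. A change of $\operatorname{Im}\theta$ is a real dilation of $y$ and leaves (18) unchanged. Therefore $\mathcal P$ is independent of $\theta$ and defines a holomorphic function on $S$.

For $g>0$ and $\theta=0$ it equals $P_g$. Indeed, compactly supported functions form a core of the form, so $e^{-tH}$ is the strong limit of the Dirichlet semigroups on growing balls. Their kernels, multiplied by the prefactor in (18), increase to $P_g$.

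For fixed real $\theta$, every factor in (18) has a strong expansion on the subsector (11). Finitely many subsectors cover $S$. The coefficients agree on overlaps because asymptotic coefficients are unique.

It remains to identify these coefficients. For small $g\ge0$, Eqs. (2) and (3) give $\nabla V\cdot K_g\le C$. Thus the process does not explode, and its moments on finite time intervals are bounded uniformly in $g$. For a smooth test function $\chi$ of compact support, the functions $\chi_k(t,x_a)=\int P^{(k)}\chi\,dx_b$ have polynomially bounded derivatives and obey

$$\partial_t\chi_k=L_0\chi_k+u_1\cdot\nabla\chi_{k-1}+u_2\cdot\nabla\chi_{k-2}.$$

Itô's formula for $\sum_{k<n}g^k\chi_k(t-s,x(s))$ gives $\int P_g\chi\,dx_b=\sum_{k<n}g^k\chi_k+O(g^n)$. Hence the coefficients are those of (5). By (13), their limits as $t\to\infty$ are the coefficients at $t=\infty$. This proves Proposition 1. ∎

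### E. Finite Coupling

**Proposition 2.** *Let $K$ be confining and $\Theta<m\pi/2$. For sufficiently small $r$, and then sufficiently small $\eta>0$, both $P_g$ and $W_g$ are holomorphic and bounded on*

$$\Omega=S\cup\{|\operatorname{Im}g|<\eta,\ r/2<\operatorname{Re}g<1+\eta\}, \tag{19}$$

*where the rectangle lies on the principal sheet. Both have strong expansions on $S$. All bounds are uniform on $\mathcal C$.*

*Proof.* Fix $g_0\in(0,1]$ and use (8) with $\Phi=\epsilon U$ and no rotation. For real $g$, integration by parts gives

$$\operatorname{Re}(\psi,H\psi)=\int dx\left[|\nabla\psi|^2+\left(-K_g\cdot\nabla\Phi-|\nabla\Phi|^2+\tfrac12\nabla\cdot K_g\right)|\psi|^2\right]. \tag{20}$$

By (4), $H$ is coercive at $g_0$ with $w=\langle x\rangle^{2m-1}$ if $\epsilon$ is small. Its form is polynomial in $g$, so it stays coercive in a complex disc around $g_0$.

As in Subsection D, the kernel of $e^{-tH}$ for real $g$ is $e^{-\Phi(x_a)}P_g\,e^{\Phi(x_b)}$, which is strictly positive. Jentzsch's theorem [16] applies to a compact operator with a strictly positive kernel. It states that the spectral radius is a simple eigenvalue with positive left and right eigenfunctions, and that all other eigenvalues have smaller modulus.

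Since $e^{-\Phi}>0$ is a null vector of $H$, the spectral radius of $e^{-H}$ is one. So zero is an algebraically simple eigenvalue of $H$, and the remaining discrete spectrum lies in a half-plane $\operatorname{Re}z\ge c>0$. A gap persists in a smaller disc around $g_0$, and the eigenvalue stays exactly zero there. Formula (13), with contours adapted to this gap, makes $e^{-tH}$ holomorphic and bounded uniformly for $\tau\le t\le\infty$.

The function $e^{\Phi}e^{-sH}\psi$ solves $\partial_su=L_gu$, whose coefficients are smooth. Interior parabolic estimates bound its value and gradient at $(\tau,x_a)$ by $C\|\psi\|$. The transposed equation behaves in the same way. Thus $e_{x_a}$ and $\tilde e_{x_b}$ exist in $L^2$ and are continuous in the end points. They are holomorphic in $g$, being uniform limits of local averages.

Equation (18) with $\theta=0$ now continues $P_g$ to the disc, boundedly and continuously on $\mathcal C$. For real $g$ it is positive, also at $t=\infty$. Finitely many discs cover $[r/2,1]$. The continuations agree with each other and with that on $S$, since they agree for real $g$.

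To pass to the logarithm, first reduce $r$ until $|P_g-P^{(0)}|\le P^{(0)}/2$ on $S$. Compactness and positivity then give $\eta$ with $\operatorname{Re}P_g\ge c$ on all of $\Omega$. So $W_g$ is holomorphic and bounded there.

Finally, let $T=\sum_{k<n}g^kP^{(k)}$. On the full disc $|g|\le r_n=c\,n^{1-m}$ we have $|T-P^{(0)}|\le P^{(0)}/2$. Hence $\ln T$ is bounded there, and its first $n$ Taylor coefficients are the $W^{(k)}$. For $g\in S$ with $|g|\le r_n/2$, Cauchy's estimate and $|W_g-\ln T|\le C|P_g-T|$ give (6) for $W_g$. For larger $|g|$, (6) follows from the boundedness of $W_g$ and from $|W^{(k)}|\le Cr_n^{-k}$ for $k<n$. ∎

## IV. Variational Perturbation Theory

### A. Substitution Rule

Choose an exponent $\alpha$ with $m-1<\alpha<m$, a constant $A>0$, and a variational parameter $\Lambda>1$. We substitute

$$g\to g(\delta)=\delta\,h(\delta)^\alpha,\qquad h(\delta)=\frac{\ln[1+A/\lambda(\delta)]}{\ln(1+A)},\qquad\lambda(\delta)=\Lambda+\delta(1-\Lambda). \tag{21}$$

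Note that $g(1)=1$ for every $\Lambda$. In the limit $A\to0$, $\alpha\to m$, the rule becomes $g\to\delta/\lambda^m$. For $m=2$, this is the effect of the substitution of Ref. [2] on the dimensionless coupling.

We reexpand to order $\delta^N$ and set $\delta=1$. Writing $[\delta^n]$ for a Taylor coefficient, we obtain

$$P_N=\sum_{k=0}^Nc_{Nk}P^{(k)},\qquad W_N=\sum_{k=0}^Nc_{Nk}W^{(k)},\qquad c_{Nk}=\sum_{n=k}^N[\delta^n]\,g(\delta)^k . \tag{22}$$

The weights $c_{Nk}$ contain only $\alpha$, $A$, and $\Lambda$. If $\Lambda$ is independent of $x_b$, then $P_N$ is exactly normalized, because $c_{N0}=1$ and the terms (5) integrate to zero.

The following estimate adapts the contour method of Ref. [8] to the domain (19), which is wide only near the origin.

**Lemma.** *Let $\Theta>\alpha\pi/2$ and $0<\eta\le r/6$. Suppose that $f$ is holomorphic on $\Omega$, satisfies $|f|\le M$ there, and obeys (6) on $S$. There is a constant $C_0$, independent of $M$, $\eta$, and $N\ge1$, such that*

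$$\ln A\ge C_0/\eta,\qquad\Lambda\ge C_0A\max\{N^{(m-1)/\alpha},1/\eta\} \tag{23}$$

*imply*

$$\Big|\sum_{k=0}^Nc_{Nk}f_k-f(1)\Big|\le C_0M\Lambda\,e^{-N/2\Lambda}. \tag{24}$$

*Proof.* Put $\ell=\ln(1+A)\ge1$ and $R=1+1/(2\Lambda-2)\le3/2$. On the disc $|\delta|\le R$ we have $\operatorname{Re}\lambda\ge1/2$. Therefore

$$0<\operatorname{Re}h\le1+\frac{\ln2}{\ell},\qquad|\operatorname{Im}h|\le\frac{\pi}{2\ell},\qquad|h|\le\frac{A}{|\lambda|}, \tag{25}$$

and $g(\delta)$ is holomorphic on this disc. Fix $\varphi_0\in(0,\pi/2)$ with $\varphi_0+\alpha\pi/2<\Theta$.

We first show that $g(\delta)\in\Omega$ on the wedge $0<|\delta|\le R$, $|\arg\delta|\le\varphi_0$. There $|\arg g|<\Theta$, which settles the case $|g|<r$. If $|g|\ge r$, then $|h|\ge r_1=(2r/3)^{1/\alpha}$. By (25), $h$ lies within $C/\ell$ of the interval $[r_1,1]$, and $|\lambda|\le A/r_1$. The latter gives $|\delta-1|\le CA/\Lambda$. Hence $g$ lies on the principal sheet within $C(1/\ell+A/\Lambda)$ of $[2r/3,1]$. By (23), this distance is less than $\eta$.

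For $|\arg\delta|\ge\varphi_0$ we have instead $|\lambda|\ge\Lambda\sin\varphi_0$. For large $C_0$, Eqs. (23) and (25) then give $|g|<r$ and

$$C(N+1)^{m-1}|g(\delta)|\le|\delta|/3, \tag{26}$$

where $C$ is the constant in (6). Put $T(g)=\sum_{k\le N}f_kg^k$. It follows that $|T|\le2M$ outside the wedge. On the two edges of the wedge, $|T-f|\le M(|\delta|/3)^{N+1}$.

The sum in (24) is the integral of $T(g(\delta))$ against

$$d\mu=\frac{d\delta}{2\pi i\,\delta^{N+1}(1-\delta)}$$

over a small circle around the origin. Outside the wedge we expand this circle to $|\delta|=R$. The rest of the contour is a path $\gamma_0$, consisting of the two edges and a small arc between them.

On $\gamma_0$ we write $T=f+(T-f)$. The integral of $f$ can be pushed through the wedge to $|\delta|=R$, and the pole at $\delta=1$ contributes $f(1)$. Thus

$$\sum_kc_{Nk}f_k-f(1)=\int_{\substack{|\delta|=R\\|\arg\delta|\le\varphi_0}}f\,d\mu+\int_{\substack{|\delta|=R\\|\arg\delta|\ge\varphi_0}}T\,d\mu+\int_{\gamma_0}(T-f)\,d\mu .$$

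On the outer circle, $|1-\delta|\ge1/(2\Lambda)$ and $R^{-N}\le e^{-N/2\Lambda}$. The first two integrals are therefore at most $CM\Lambda e^{-N/2\Lambda}$.

In the third integral, $T-f=O(\delta^{N+1})$, so the small arc does not contribute as its radius tends to zero. The edges contribute at most $CM3^{-N}$. This proves (24). ∎

### B. Confining Drifts

Choose $\Theta\in(\alpha\pi/2,m\pi/2)$. Proposition 2 and the Lemma together give the main result.

**Theorem 1.** *Let $K$ be a confining drift of degree $2m-1$ in any dimension. Let $\kappa>0$ and $m-1<\alpha<m$. There are constants $A_0$ and $C_1$ such that, for all $N\ge1$, $A\ge A_0$, and $\Lambda\ge C_1AN^{(m-1)/\alpha}$,*

$$\sup_{\mathcal C}\left(|P_N-P|+|W_N-\ln P|\right)\le C_1\Lambda\,e^{-N/2\Lambda}. \tag{27}$$

*In particular, given $0<\gamma<1/m$, choose $\alpha<m$ with $(m-1)/\alpha<1-\gamma$, and take*

$$A=\exp\left[(\ln N)^{3/4}\right],\qquad\tfrac16N^{1-\gamma}\le\Lambda\le\tfrac13N^{1-\gamma}. \tag{28}$$

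*Then the error is at most $\exp(-N^\gamma)$ for all sufficiently large $N$.*

The last statement follows because $A$ tends to infinity more slowly than any power of $N$.

The choice (28) requires no knowledge of the drift beyond its degree. Moreover, the bound holds throughout the window for $\Lambda$. One may therefore select $\Lambda$ separately for each $(t,x_a,x_b)$, as in Ref. [2]. Minimizing $|\partial W_N/\partial\Lambda|$ over the window, in the spirit of the principle of minimal sensitivity [17], gives a convergent sequence with the same rate.

### C. Arbitrary Drifts

Many drifts, such as those with energy-conserving quadratic terms, are not confining in the above sense. For these, the term $-g(1-g)\nabla V$ in $K_g$ serves as a regulator that disappears at $g=1$.

**Theorem 2.** *Let $K$ be any polynomial drift for which the process does not explode. Choose $m\ge2$ with $\deg K\le2m-2$. Use the splitting (a), the parameters (28), and $g_N=1-(\ln N)^{-1/2}$. Then*

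$$\sum_{k=0}^Nc_{Nk}\,g_N^k\,P^{(k)}\longrightarrow P\qquad(N\to\infty),$$

*uniformly for $(t,x_a,x_b)$ in compact subsets of $(0,\infty)\times\mathbb R^{2d}$.*

*Proof.* Proposition 1 applies and supplies $r$. Put $\epsilon=1-g_N$. For $r/4\le g_0\le g_N$, the leading part of $K_{g_0}$ is $-g_0(1-g_0)\nabla V$, and $g_0(1-g_0)\ge r\epsilon/4$. With $\Phi=r\epsilon V/8$, the potential in (20) is at least

$$(r\epsilon/8)^2|\nabla V|^2-C\langle x\rangle^{4m-3}\ \ge\ c\epsilon^2\langle x\rangle^{4m-2}-C\epsilon^{-8m}.$$

For complex $g$ with $|g-g_0|\le c_1\epsilon$, we have $|K_g-K_{g_0}|\le Cc_1\epsilon\langle x\rangle^{2m-1}$. If $c_1$ is a small constant, the resulting change of the form is absorbed by the positive terms. Hence $H$ remains coercive, and

$$\|e^{-tH}\|\le\exp(Ct\epsilon^{-8m}).$$

The interior estimates used in Proposition 2 are uniform in $\epsilon$, because $K_g$ and $\Phi$ are locally uniformly bounded with their derivatives.

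For bounded times, the function $f(g)=P_{g_Ng}$ thus satisfies the hypotheses of the Lemma with $\eta=c(\ln N)^{-1/2}$ and $M=\exp[C(\ln N)^{4m}]$. The parameters (28) satisfy (23) for large $N$. By (24), the sum in the theorem differs from $P_{g_N}$ by at most $C_0MN\exp(-3N^\gamma/2)$, which tends to zero.

It remains to show $P_{g_N}\to P$. Take any convergent sequence of starting points, and drive all processes with the same Wiener process. The drifts converge locally uniformly, and the limiting process does not explode. Gronwall's inequality, applied up to the exit from a large ball, then gives convergence of $x(t)$ in probability.

The densities are positive, have unit mass, and solve (1) with locally uniformly bounded smooth coefficients. Interior estimates make them locally bounded and equicontinuous in $(t,x_b)$. Weak convergence therefore implies locally uniform convergence. As the starting points were arbitrary, the convergence is also locally uniform in $x_a$. ∎

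### D. Examples

After rescaling $x$ and $t$, the laser model of Ref. [2] has the drift $K=-\mu x-x^3$. With the splitting (b), the $W^{(k)}$ are the terms of the cumulant reexpansion of that paper at a fixed trial damping. Only the weights $c_{Nk}$ are new. Theorem 1 gives convergence for every real $\mu$. This includes infinitely strong coupling, $\mu=0$, and double wells of any depth.

The exponent may be any $\gamma<1/2$. For comparison, the error $\exp(-c\sqrt N)$ was established for the logarithm of an ordinary quartic integral [6] and observed for the stationary normalization constant [3].

An example without detailed balance is a finite array of detuned lasers with complex amplitudes $z_j$ and drift

$$K_j=\sum_lB_{jl}z_l-(1+i\nu)|z_j|^2z_j ,$$

where $B$ is any complex matrix and $\nu$ is any real number. Here $x\cdot K_{\rm top}=-\sum_j|z_j|^4$. Theorem 1 therefore yields both the transient and the nonequilibrium stationary density.

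The Lorenz system with additive noise in all three components satisfies $x\cdot K\le C(1+x^2)$ and is covered by Theorem 2.

## V. Conclusion

The splitting (2) and the substitution rule (21) turn Gaussian perturbation theory into a convergent calculation of the conditional probability density for every non-explosive polynomial drift with nondegenerate additive noise. For confining drifts, the convergence is stretched-exponential, holds for the cumulant expansion as well, and is uniform up to infinite time.

The theorems concern this modified rule and make no claim about the unmodified rule of Ref. [2]. They do not assert that an exact stationary point lies in the window (28), nor that the exponent $1/m$ is optimal. Their constants depend on the drift and on the range of times and end points, and have not been evaluated.
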